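# Conserved Charges of Rotating AdS Black Holes in Lovelock and Six-Derivative Gravities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the energy, angular momenta and entropy of $D$-dimensional rotating AdS black holes with arbitrary independent spins, to first order in the couplings of Lovelock terms of every order and of the general parity-even six-derivative action.

## 1. Introduction

The Kerr–AdS metrics [1], which add a cosmological constant to those of Myers and Perry [2], have known energy and angular momenta in every dimension. These were found thermodynamically in [3], and as Killing charges [4] by Deser, Kanik and Tekin [5]. The latter authors also noted that a solution of quadratic gravity with Kerr–AdS asymptotics would carry the same charges up to a constant factor. That factor is now known for all Lagrangians algebraic in the curvature [6]. Asymptotic arguments cannot, however, say which energy belongs to a black hole of given entropy and angular momenta, or where the extremality bound lies. We will determine this relation to first order in the higher curvature couplings.

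Reall and Santos [7] showed that the first-order problem reduces to an integral over the uncorrected solution; see [8] for AdS. For general $D$ and independent spins, the integral has to our knowledge been evaluated only for quadratic terms, by Wu and Lü [9] in flat space and by Lu and Lü [10] in AdS. Results beyond quadratic order concern particular dimensions: $D=4$ [7,11], asymptotically flat $D=5$ [12,13], and $D=7$ with equal spins [14]. Here we evaluate it for all $D\ge4$ and all spins, both for the entire Lovelock series and for the one further invariant needed at six derivatives. The results are (20), (21) and (31). As in [7–10], we assume that the perturbed black hole exists, with a regular horizon and standard falloff. We do not construct its metric.

## 2. Mass and Angular Momenta near Kerr–AdS

We set Newton's constant to one and measure curvature from its AdS value,
$$F^{\mu\nu}{}_{\rho\sigma}=R^{\mu\nu}{}_{\rho\sigma}+\ell^{-2}(\delta^\mu_\rho\delta^\nu_\sigma-\delta^\mu_\sigma\delta^\nu_\rho).$$
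Our models are
$$I=\frac1{16\pi}\int d^Dx\sqrt{-g}\,\Big\{R+\frac{(D-1)(D-2)}{\ell^2}+\sum_{n\ge2}\alpha_nL_n+\gamma\,C_3\Big\},\tag{1}$$
$$L_n=2^{-n}\delta^{\rho_1\dots\rho_{2n}}_{\mu_1\dots\mu_{2n}}F^{\mu_1\mu_2}{}_{\rho_1\rho_2}\cdots F^{\mu_{2n-1}\mu_{2n}}{}_{\rho_{2n-1}\rho_{2n}},\qquad C_3=F^{\mu\nu}{}_{\rho\sigma}F^{\rho\sigma}{}_{\lambda\tau}F^{\lambda\tau}{}_{\mu\nu}.$$
Each $L_n$ is the $n$th Lovelock density plus lower ones, so $\gamma=0$ gives the general Lovelock model near Einstein's, with $\ell$ the radius of its vacuum. Only $\alpha_2$ affects the linearized equations. The Killing charges of [4] are therefore $1+4(D-3)\alpha_2/\ell^2$ times the Einstein surface integrals.

To describe the unperturbed solution, write $D=2N+1+\epsilon$, with $\epsilon=0$ or $1$, and define
$$Z=r^\epsilon\prod_{i=1}^N(r^2+a_i^2),\quad Y=\frac Zr,\quad h=1+\frac{r^2}{\ell^2},\quad \Xi_i=1-\frac{a_i^2}{\ell^2}>0,\quad \Xi=\prod_i\Xi_i .$$
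Let $u$ be a unit vector in $\mathbb R^{D-1}$. Assign $a_A=a_i$ to both axes of the $i$th rotation plane, whose angle is $\phi_i$, and $a_A=0$ to the unpaired axis if there is one. In the AdS metric
$$d\bar s^2=-(1+X^2/\ell^2)(dX^0)^2+dX^2-\frac{(X\cdot dX)^2}{\ell^2+X^2}$$
put $X^A=[(r^2+a_A^2)/\Xi_A]^{1/2}u^A$. The Kerr–AdS metric is then [1]
$$g_{\mu\nu}=\bar g_{\mu\nu}+fk_\mu k_\nu,\qquad f=\frac{2m}U,\qquad k=\partial_r-\frac1h\frac{\partial}{\partial X^0}-\sum_i\frac{a_i}{r^2+a_i^2}\,\partial_{\phi_i},\tag{2}$$
where
$$U=Z\Phi_r,\qquad \Phi_r=u\cdot\Gamma_ru,\qquad \Gamma_r=\operatorname{diag}\,(r^2+a_A^2)^{-1}.$$
The vector $k$ is null and geodesic, with affine parameter $r$. For any $f$ the volume element is
$$dX^0d^{D-1}X=\Xi^{-1}W\,dX^0dr\,d\Omega,\qquad W\equiv rU .$$
We write $\mathcal A$ for the volume of the unit sphere $S^{D-2}$ and $\langle\cdot\rangle$ for the average over it. Primes denote $\partial_r$ at fixed $u$.

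The horizon $r_+$ is the largest root of $2mr=hY$. At $r=r_+$ one has [3,5]
$$E=\frac{\mathcal A\,m}{4\pi\Xi}\Big(\sum_i\frac1{\Xi_i}-\frac{1-\epsilon}2\Big),\qquad J_i=\frac{\mathcal A\,m\,a_i}{4\pi\Xi\,\Xi_i},\qquad \mathcal S=\frac{\mathcal AY}{4\Xi},\tag{3}$$
$$\Omega_i=\frac{a_ih}{r^2+a_i^2},\qquad 4\pi T=\Big(h-\frac{2mr}Y\Big)' .\tag{4}$$
We use the normalization of [3]; the term $(1-\epsilon)/2$ stands outside the sum.

Let us recall, in the language of Iyer and Wald [15], why the correction is an integral over (2). Split the Lagrangian form as $\mathbf L_{E}+\mathbf L_{c}$, with $\mathbf L_E$ the cosmological Einstein part. Hold the Killing vector $\xi=\partial/\partial X^0+\sum\Omega_i\partial_{\phi_i}$ fixed. On any solution invariant under $\xi$, the Noether form obeys $d\mathbf Q=-\xi\cdot\mathbf L$. The first-order part of this equation is
$$d\big(\delta\mathbf Q_E-\xi\cdot\boldsymbol\Theta_E(\delta g)+\mathbf Q_c\big)=-\xi\cdot\mathbf L_c ,$$
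where $\boldsymbol\Theta_E$ is the Einstein symplectic potential.

Integrate from the bifurcation surface to infinity. The inner boundary gives $T\delta\mathcal S$, with $\mathcal S$ now the Wald entropy. At infinity the first two terms give the variation of the Einstein surface integrals. The parts of $\mathbf Q_c$ due to cubic and higher terms fall off too fast to contribute. The part due to $L_2$ is the Weyl tensor contracted with $\nabla\xi$, whose integral is a fixed multiple of the Einstein charge [16]. Evaluation on Schwarzschild–AdS shows the multiple to be $4(D-3)\alpha_2/\ell^2$, which is exactly what completes the Killing charges of (1). Hence
$$\delta E-\sum_i\Omega_i\delta J_i-T\delta\mathcal S=\Delta\equiv-\frac{\mathcal A}{16\pi\Xi}\int_{r_+}^\infty dr\,\Big\langle W\Big(\sum_n\alpha_nL_n+\gamma C_3\Big)\Big\rangle .\tag{5}$$
Thus $\Delta$ is the change of energy at fixed $\mathcal S$ and $J_i$. It is also the change of the Gibbs potential at fixed $T$ and $\Omega_i$.

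We take the curvature from Málek and Pravda [17, Section 6.1 and Appendix A]. The optical matrix of $k$ has symmetric part $S_{ij}$ and antisymmetric part $A_{ij}$, and is block diagonal. Its trace $\nabla\cdot k=W'/W$ identifies the blocks with the factors of
$$W=r^{1-\epsilon}\prod_\alpha(r^2+y_\alpha^2).$$
On the two-plane $\alpha$, $S_{ij}=S_\alpha\delta_{ij}$ and $A_{ij}=A_\alpha\varepsilon_{ij}$, with
$$S_\alpha=\frac r{r^2+y_\alpha^2},\qquad A_\alpha=\frac{y_\alpha}{r^2+y_\alpha^2},\qquad S_\alpha'=A_\alpha^2-S_\alpha^2,\qquad A_\alpha'=-2S_\alpha A_\alpha .\tag{6}$$
For odd $D$ there is one more direction, with $S=1/r$ and $A=0$.

Now allow $f$ in (2) to be any stationary, axisymmetric function. In a null frame containing $k$, all components of $F$ of positive boost weight vanish. Those of weight zero, which alone enter polynomial scalars, are
$$\begin{aligned}
F_{0101}&=-\tfrac12f'',\qquad F_{01ij}=(fA_{ij})',\\
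F_{0i1j}&=\tfrac12f'S_{ij}+fA_{ik}A_{jk}+\tfrac12(fA_{ij})',\\
F_{ijkl}&=f\,(S_{ik}S_{jl}-S_{il}S_{jk}-A_{ik}A_{jl}+A_{il}A_{jk}-2A_{ij}A_{kl}).
\end{aligned}\tag{7}$$
They do not contain $\ell$, as was observed for the Weyl square in [10].

## 3. Mass and Angular Momenta in Lovelock Models

We first show that $WL_n$ is a second radial derivative, and then average it over the sphere.

Introduce Grassmann variables $\bar\psi_a,\psi_a$ in a complex orthonormal frame. Let $[\![\cdot]\!]$ be the normalized Berezin average with weight $e^{\bar\psi\psi}$, so that $[\![\bar\psi_a\psi_b]\!]=\delta_{ab}$. Wick's theorem gives
$$L_n=[\![\hat F^n]\!],\qquad \hat F=\tfrac12F_{abcd}\,\bar\psi_a\psi_c\bar\psi_b\psi_d .$$
In any two-plane, with axes $1,2$, define $\omega=\bar\psi_1\psi_1\bar\psi_2\psi_2$, $g=\bar\psi_1\psi_1+\bar\psi_2\psi_2$ and the triplet
$$\mathbf v=\big(\bar\psi_1\bar\psi_2+\psi_2\psi_1,\ \ i(\bar\psi_1\bar\psi_2-\psi_2\psi_1),\ \ \bar\psi_1\psi_2-\bar\psi_2\psi_1\big).$$
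These commute with each other and satisfy
$$g^2=2\omega,\quad v^av^b=2\delta^{ab}\omega,\quad g\mathbf v=0,\qquad [\![\omega]\!]=1,\quad[\![g]\!]=2,\quad[\![\mathbf v]\!]=0 .\tag{8}$$
Set
$$G=S_{ij}\bar\psi_i\psi_j,\qquad H=\sum_\alpha A_\alpha^2g_\alpha,\qquad \mathbf V=\sum_\alpha A_\alpha\mathbf v_\alpha,\qquad K=G^2-\mathbf V^2 .$$
With the label $0$ for the Lorentzian plane, suitably oriented, (7) reads
$$\hat F=fK+f''\omega_0+g_0(f'G+2fH)+i\,\mathbf v_0\cdot(f\mathbf V)' .$$
Averaging over that plane yields
$$\begin{aligned}L_n=\big[\!\big[\,&f^nK^n+n(fK)^{n-1}(f''+2f'G+4fH)\\&+n(n-1)(fK)^{n-2}\big\{(f'G+2fH)^2-((f\mathbf V)')^2\big\}\big]\!\big].\end{aligned}\tag{9}$$

Next, rescale $\psi$ and $\bar\psi$ by the matrix $1+\eta S/2$ in the Berezin integral of $K^j$. To first order in $\eta$, the Jacobian is $1+\eta W'/W$ and the weight acquires a factor $1+\eta G$. Combining the resulting identity with (6) gives
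$$\big(W[\![K^j]\!]\big)'=W\,[\![\,GK^j+jK^{j-1}(2GH-\mathbf V\cdot\mathbf V')\,]\!].\tag{10}$$
The terms of (9) containing $f'$ or $f''$ therefore add up to
$$(f^n)''[\![K^{n-1}]\!]+2(f^n)'\,W^{-1}\big(W[\![K^{n-1}]\!]\big)' .$$
It follows that $WL_n=(Wf^n[\![K^{n-1}]\!])''+f^ne$, where $e(r,u)$ is independent of $f$.

The remainder $e$ vanishes. A variation $\delta f$ of compact radial support changes $\int\sqrt{-g}L_n$, per unit time, by the integral of $\mathcal E^{\mu\nu}k_\mu k_\nu\,\delta f$, where $\mathcal E^{\mu\nu}$ is a combination of Lovelock tensors. These are polynomial in the curvature, and so have no component of positive boost weight. Thus $\mathcal E^{\mu\nu}k_\mu k_\nu=0$, which forces $f^{n-1}e=0$ for every $f$. We conclude that
$$WL_n=\big(Wf^n[\![K^{n-1}]\!]\big)'' .\tag{11}$$

For Kerr–AdS, $f=2mr/W$, so we need $\langle W^{1-n}[\![K^{n-1}]\!]\rangle$. By (8),
$$[\![e^{\sigma G+\boldsymbol\tau\cdot\mathbf V}]\!]=\Big(1+\frac\sigma r\Big)^{1-\epsilon}\prod_\alpha\big\{(1+\sigma S_\alpha)^2+\tau^2A_\alpha^2\big\}=\frac{W(s)W(t)}{W(r)^2}.\tag{12}$$
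Here the auxiliary radii $s,t$, close to $r$, are defined by $st=r(r+\sigma)$ and $s-t=\tau$. The last equality uses $(s^2+y^2)(t^2+y^2)=(st+y^2)^2+(s-t)^2y^2$.

Each factor of $K$ is produced by $\partial_\sigma^2-\tau^{-1}\partial_\tau^2\,\tau$. This is a wave operator, with null coordinates
$$\sigma_\pm=\sigma\pm\tau=(s\mp r)(t\pm r)/r .$$
Consequently $W^2[\![K^{n-1}]\!]$ is $2\cdot4^{n-1}(n-1)!\,n!$ times the coefficient of $\sigma_+^n\sigma_-^{n-1}$ in $(s-t)W(s)W(t)$. Write this coefficient as a double residue, and put $d_s=s^2-r^2$. Then $\sigma_+\sigma_-=d_sd_t/r^2$ and $\partial(\sigma_+,\sigma_-)/\partial(s,t)=2(s+t)/r$. One factor $\sigma_-$ is left in the numerator. It may be replaced by $2t$, because $\sigma_--2t$ is symmetric in $s,t$ and the rest of the integrand is antisymmetric. So
$$W^2[\![K^{n-1}]\!]=2\cdot4^n(n-1)!\,n!\;r^{2n+1}\operatorname*{Res}_{t=r}\operatorname*{Res}_{s=r}\frac{t\,(s^2-t^2)W(s)W(t)}{(d_sd_t)^{n+1}} .\tag{13}$$

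The angular average now follows by partial integration. If $\Psi(u)$ is homogeneous of degree $\kappa$, the divergence theorem for $\Psi\,\Gamma_su$ on a spherical shell gives
$$\big\langle\Psi\operatorname{tr}\Gamma_s+(\Gamma_su)\cdot\partial_u\Psi-(D-1+\kappa)\Phi_s\Psi\big\rangle=0 .\tag{14}$$
We use this together with
$$s\operatorname{tr}\Gamma_s=\frac{Z'(s)}{Z(s)},\qquad(\Gamma_su)\cdot\partial_u\Phi_t=\frac{2(\Phi_t-\Phi_s)}{s^2-t^2},\qquad W(s)=sZ(s)\Phi_s .\tag{15}$$
Let $\nu=(D-1)/2$, and define
$$P_l=\Big\langle\Phi_r^{-l}\operatorname*{Res}_{s=r}\frac{W(s)}{d_s^{\,l}}\Big\rangle,\qquad B_l(t)=\Big\langle\Phi_r^{-l}\,W(t)\operatorname*{Res}_{s=r}\frac{(s^2-t^2)W(s)}{d_s^{\,l}}\Big\rangle .$$
First take $\Psi=\Phi_r^{-l}$ and multiply (14) by $sZ(s)/d_s^{\,l}$. Then take $\Psi=W(t)\Phi_r^{-l}$ and multiply by $(s^2-t^2)sZ(s)/d_s^{\,l}$. The terms without $W(s)$ combine into $\Psi\,\partial_s[Z(s)/d_s^{\,l}]$ in the first case and $\Psi\,\partial_s[(s^2-t^2)Z(s)/d_s^{\,l}]$ in the second. Neither has a residue, so
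$$lP_{l+1}=(\nu-l)P_l,\qquad lB_{l+1}=(\nu+1-l)B_l+tZ(t)P_l .\tag{16}$$
Since $\langle W(t)\rangle=Z'(t)/(2\nu)$, the initial values are $P_1=Z(r)/2$ and $B_1=-Z(r)\,d_tZ'(t)/(4\nu)$. By induction,
$$P_{l+1}=\frac{Z(r)}2\binom{\nu-1}l,\qquad B_{l+1}=\frac{Z(r)}{4\nu}\binom\nu l\big\{2l\,tZ(t)-d_tZ'(t)\big\}.\tag{17}$$

The last brace equals $-d_t^{\,l+1}\partial_t[Z(t)/d_t^{\,l}]$. Divide (13) by $W^{n+1}$, average, insert $B_{n+1}$, and integrate by parts in $t$. The only residue left is
$$\operatorname*{Res}_{t=r}\frac{Z(t)}{d_t^{\,n}}=\frac{(r^{-1}\partial_r)^{n-1}Y}{2^n(n-1)!}.$$
Collecting factors, we find
$$\big\langle W^{1-n}[\![K^{n-1}]\!]\big\rangle=\frac{Y_n}{Y^n},\tag{18}$$
where
$$Y_n\equiv(D-3)(D-5)\cdots(D-2n+1)\,\Big(\frac1r\frac d{dr}\Big)^{n-1}\Big[r^{\epsilon-1}\prod_{i=1}^N(r^2+a_i^2)\Big].\tag{19}$$

By (11) and (18), $\langle WL_n\rangle=[(2mr/Y)^nY_n]''$. For $n\ge2$ there is no contribution from infinity. Using (4) at the horizon, the Lovelock part of (5) becomes
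$$\boxed{\;\Delta_{\rm L}=\frac{\mathcal A}{16\pi\Xi}\sum_{n\ge2}\alpha_n\Big\{(h^nY_n)'-4\pi T\,n\,h^{n-1}Y_n\Big\}_{r=r_+}\;}\tag{20}$$

This result can be absorbed into the Einstein expressions. From (3) and (4), $E-\sum\Omega_iJ_i=\mathcal A\,m\,rY'/(8\pi\Xi Y)$. The first term of (20) is therefore reproduced by shifting $m$ in $E$ and $J_i$, and the second by shifting $\mathcal S$. To first order in the $\alpha_n$, the charges and entropy of the rotating Lovelock black holes are thus
$$\boxed{\begin{gathered}E=\frac{\mathcal AM}{4\pi\Xi}\Big(\sum_i\frac1{\Xi_i}-\frac{1-\epsilon}2\Big),\qquad J_i=\frac{\mathcal AMa_i}{4\pi\Xi\,\Xi_i},\\[4pt]
M=\frac Y{2r}\Big\{h+\sum_{n\ge2}\alpha_n\frac{(h^nY_n)'}{Y'}\Big\},\qquad \mathcal S=\frac{\mathcal A}{4\Xi}\Big\{Y+\sum_{n\ge2}n\,\alpha_nh^{n-1}Y_n\Big\}.\end{gathered}}\tag{21}$$
Here $r$ and the $a_i$ are simply labels of the family. The denominator $Y'$ is positive whenever $T\ge0$. For $r<\ell$ this follows from $4\pi T=hY'/Y+(r^2/\ell^2-1)/r$. For $r\ge\ell>|a_i|$ it follows from $rY'/Y>N+\epsilon-1$.

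Several limits can be compared with known results. For $n=2$, (20) reproduces the Weyl-squared terms given for $D=4$ and for $D=5$ with unequal spins in eqs. (25) and (28) of [10]. At zero spin, $Y_n=(D-2)!\,r^{D-2n}/(D-2n)!$, and (21) gives the mass and entropy of the static Lovelock black holes [18], even at finite coupling. For $D=2n$ and $\ell\to\infty$, we have $Y_n=(D-2)!$ whatever the spins. The only effect of $L_n$ is then a constant shift of the entropy, as it must be for an Euler density.

Letting $T\to0$ in (20) gives the first-order shift of the extremality bound at fixed angular momenta,
$$\delta E_{\rm ext}=\frac{\mathcal A}{16\pi\Xi}\sum_{n\ge2}\alpha_n\,(h^nY_n)' .\tag{22}$$
For even $D>2n$, $Y_n$ is a nonconstant polynomial in $r^2$ with nonnegative coefficients. Hence *in even dimensions each term with $2n<D$ moves the extremal energy in the direction of the sign of its coupling, for all spins.* This fails in odd dimensions. For $D=5$ and $\ell\to\infty$, (22) equals $\pi\alpha_2(6|a_1a_2|-a_1^2-a_2^2)/(4|a_1a_2|)$, which takes both signs.

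## 4. Mass and Angular Momenta in Six-Derivative Models

To first order in its couplings, any parity-even action with at most six derivatives reduces to (1) in a standard way [7,8,19]. Terms proportional to the Einstein equations are removed by redefining the metric, with shifts of $\ell$ and of Newton's constant. Terms with derivatives of the Weyl tensor become algebraic after partial integration and use of the Bianchi identity. What survives is the Weyl square and two Weyl cubes, and these are spanned by $L_2$, $L_3$ and $C_3$. It remains to integrate $C_3$.

Regarding $F$ as an operator on two-forms, we have $C_3=8\operatorname{tr}F^3$. For the algebra, choose units with $r=1$ and put
$$x_\alpha=S_\alpha,\qquad p_j=\tfrac12\operatorname{tr}S^j,\qquad z_\alpha=2x_\alpha^2-x_\alpha,\qquad b_\alpha=1-2p_1-2x_\alpha .$$
Then $A_\alpha^2=x_\alpha-x_\alpha^2$. Expanding $f=2mr/W$ as $f(1+\eta)=f(1)\sum_j\varphi_j\eta^j$ gives $\varphi_1=1-2p_1$ and
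$$\varphi_2=-3p_1+2(p_1^2+p_2),\qquad\varphi_3=-p_1+4(p_1^2+p_2)-\tfrac43(p_1^3+3p_1p_2+2p_3).\tag{23}$$

By (7), the weight-zero part of $F/f$ splits into three kinds of block:

- On the area forms of the planes it is the symmetric matrix with entries $\mathcal M_{00}=\varphi_2$, $\mathcal M_{0\alpha}=iA_\alpha b_\alpha$ and $\mathcal M_{\alpha\beta}=z_\alpha\delta_{\alpha\beta}-2A_\alpha A_\beta$.
- On forms with one leg in plane $\alpha$ and one in plane $\beta$, its eigenvalues are $x_\alpha x_\beta\pm A_\alpha A_\beta$, each twice.
- On forms with one leg in plane $0$ and one in plane $\alpha$, they are $\frac12x_\alpha(b_\alpha+2)\pm\frac i2A_\alpha b_\alpha$, each twice.

Adding the traces of the cubes gives
$$\begin{aligned}\frac{\operatorname{tr}F^3}{f^3}={}&\varphi_2^3-3\varphi_2\sum A^2b^2+6\Big(\sum A^2b\Big)^2+2p_3^2+6\Big(\sum xA^2\Big)^2\\
&+12\Big(\sum zA^2\Big)\Big(\sum A^2\Big)-8\Big(\sum A^2\Big)^3+\sum\big\{z^3-6z^2A^2-2x^6-6x^2A^4\big\}\\
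&+\sum\big\{\tfrac12x^3(b+2)^3-3zA^2b^2-\tfrac32x(b+2)A^2b^2\big\}.\end{aligned}$$
The sums run over $\alpha$. For odd $D$ the unpaired direction is included as a term of weight $\frac12$ with $x=1$. In terms of the $p_j$, this is
$$\begin{aligned}\frac{\operatorname{tr}F^3}{f^3}={}&15p_1^2-\tfrac32p_2-101p_1^3-90p_1p_2+11p_3\\
&+138p_1^4+318p_1^2p_2+84p_1p_3+102p_2^2+6p_4\\
&-60p_1^5-240p_1^3p_2-120p_1^2p_3-204p_1p_2^2-24p_1p_4-168p_2p_3-48p_5\\
&+8(p_1^3+3p_1p_2+2p_3)^2+16p_2^3+48p_2p_4+32p_6 .\end{aligned}\tag{24}$$

The polynomial (24) turns out to be only quadratic in the Taylor coefficients of $f$. To see this, expand
$$\frac{f(1+\eta)f(1-\eta)}{f(1)^2}=(1-\eta^2)\exp\big(e_1\eta^2+\tfrac12e_2\eta^4+\tfrac13e_3\eta^6+\dots\big),$$
where
$$e_1=4p_2-2p_1,\qquad e_2=16p_4-16p_3+2p_2,\qquad e_3=64p_6-96p_5+36p_4-2p_3 .$$
The coefficient of $\eta^6$ is $\chi=\frac16(e_1^3+3e_1e_2+2e_3)-\frac12(e_1^2+e_2)$. Multiplying out with (23) and comparing with (24) term by term, one finds
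$$\operatorname{tr}F^3=f^3\big\{\tfrac92\varphi_3(\varphi_2+\varphi_3)+\tfrac32\chi\big\}.$$
With $r$ restored and $Wf=2mr$, this says that
$$WC_3=m\Big\{\partial_s^3\partial_t^3+\frac1{60}(\partial_s-\partial_t)^6\Big\}\big[(s+t)f(s)f(t)\big]\Big|_{s=t=r}.\tag{25}$$

Only one angular average is now required,
$$\Lambda(s,t)=(s^2-t^2)\Big\langle\frac1{U(s)U(t)}\Big\rangle .$$
Let $w=1/Y$. Take $\Psi=1/(\Phi_s\Phi_t)$ in (14) and multiply by $(s^2-t^2)w(s)$. Using $U'(s)/U(s)=s(\operatorname{tr}\Gamma_s-2u\cdot\Gamma_s^2u/\Phi_s)$, we get
$$Z(t)\,\partial_s\Lambda=w(s)\big\{2\langle\Phi_t^{-2}\rangle-(D-5)(s^2-t^2)\langle\Phi_t^{-1}\rangle\big\}.\tag{26}$$
For $D\ge6$, $\Lambda$ vanishes as $s\to\infty$. As a function of $s$ it is therefore a linear combination of $I_0(s)$ and $I_1(s)$, where
$$I_0(r)=(D-3)\int_r^\infty w(s)\,ds,\qquad I_1(r)=(D-5)\int_r^\infty s^2w(s)\,ds .\tag{27}$$
Antisymmetry in $s,t$ then determines $\Lambda$ up to a constant factor, which is fixed by $U\sim r^{D-3}$ at large $r$:
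$$\Lambda(s,t)=I_1(s)I_0(t)-I_0(s)I_1(t).\tag{28}$$
In $D=4,5$ there is a single $y_\alpha$, and partial fractions give (28) directly, with $I_1=1$ for $D=5$ and $I_1=r+a_1^2I_0$ for $D=4$. In every dimension, $I_0'=-(D-3)w$ and $I_1'=-(D-5)r^2w$.

Define $[i,j]=I_1^{(i)}I_0^{(j)}-I_1^{(j)}I_0^{(i)}$. Insert $\langle(s+t)f(s)f(t)\rangle=4m^2\Lambda/(s-t)$ into (25), and expand about $s=t=r$. Only terms with $i+j=7$ survive. For $i>j$, the operator in braces assigns to $[i,j]$ the weight $(36+12(-1)^j)/(i!\,j!)$. Since $[i,j]'=[i+1,j]+[i,j+1]$,
$$\begin{aligned}\langle WC_3\rangle&=\frac{2m^3}{105}\big\{2[7,0]+7[6,1]+42[5,2]+35[4,3]\big\}\\
&=\frac{2m^3}{105}\Big\{\big(2[6,0]+5[5,1]+37[4,2]\big)'-2[4,3]\Big\}.\end{aligned}\tag{29}$$
With $c=(D-3)(D-5)$, the brackets are
$$\begin{aligned}
{}[6,0]&=(D-3)I_1w^{(5)}-(D-5)I_0\,(r^2w)^{(5)},\\
[5,1]&=c\,(8rww'''+12ww''),\\
[4,2]&=c\,(6rw'w''+6w'^2-2rww'''),\\
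[4,3]&=c\,\big\{10r\,w''^2+(6w'^2-4rw'w''-2ww'')'\big\}.\end{aligned}\tag{30}$$
All boundary terms vanish at infinity, and the $\gamma$ part of (5) is
$$\boxed{\begin{aligned}\Delta_\gamma=\frac{\gamma\,\mathcal A\,m^3}{420\pi\,\Xi}\Big\{&(D-3)I_1w^{(5)}-(D-5)I_0\,(r^2w)^{(5)}\\
&+c\,\big(105w'^2+32ww''+115rw'w''-17rww'''\big)\\
&+10c\int_r^\infty s\,w''(s)^2\,ds\Big\}_{r=r_+}.\end{aligned}}\tag{31}$$
The remaining integrands are rational functions of one variable, so (31) is an elementary function of $r_+$ and the $a_i$. The energy in the full model (1) exceeds its Einstein value at the same $\mathcal S$ and $J_i$ by $\Delta_{\rm L}+\Delta_\gamma$. Equivalently, one adds $8\pi\Xi Y\Delta_\gamma/(\mathcal A\,rY')$ to $M$ in (21).

As a check, take the static $D=6$ metric with $2m=r_+=1$ and $\ell\to\infty$. The eigenvalues of $r^5F$ are $6$, $-\frac32$ and $1$, with multiplicities $1$, $8$ and $6$. Direct integration gives $\int_1^\infty WC_3\,dr=156$. The brace in (31) equals $-32760=-210\times156$, in agreement with (5).

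In $D=5$ the result reduces to $\Delta_\gamma=\pi\gamma m^3w^{(5)}(r_+)/(105\,\Xi)$. For equal spins $a$ and $\ell\to\infty$, the shift of the extremal entropy, $-\partial_T\Delta_\gamma|_{J}$, is proportional to $w^{(6)}(a)$. This is zero for $w=r/(r^2+a^2)^2$, which reproduces the vanishing found in [13].

## 5. Conclusions

We have determined how the energy, angular momenta and entropy of Kerr–AdS black holes are related, in every $D\ge4$ and for arbitrary spins, to first order in all Lovelock couplings and all parity-even couplings with up to six derivatives. The Myers–Perry case follows on letting $\ell\to\infty$.

In Lovelock models the charges keep the form found in [3,5]. The corrections to the mass parameter and the entropy are generated by radial derivatives of the horizon area function $Y$, and in even dimensions they move the extremality bound in a definite direction. Products of couplings are not included. In particular, the $\alpha_2^2$ term, which is of six-derivative order in an effective action, requires the corrected metric; it has been computed for equal spins in asymptotically flat $D=5$ [13].
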